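\documentclass[12pt]{iopart}
\usepackage{amssymb}

\def\d{{\mathrm d}}
\def\R{\mathbb{R}}
\def\lie{\mathcal{L}}
\def\alg{\mathfrak{g}}
\def\als{\mathfrak{s}}
\def\ala{\mathfrak{a}}
\def\fin{\hfill \rule{2.5mm}{2.5mm}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\begin{document}

\title[On global models for isolated stationary charged bodies]
{On global models for isolated stationary charged bodies;
uniqueness of the exterior field without axial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mars and Senovilla, and later Vera, proved that a rotating body in
equilibrium has at most one vacuum or electrovacuum exterior. They
assumed axial symmetry, a condition on the mass, and a prescribed
identification of the time translation on the surface of the body.
We show that the field near the body and near infinity is unique without
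these three assumptions, and that the interior itself determines the
identification. The whole exterior is unique as soon as one candidate
has global Weyl coordinates, or has only local symmetries that extend
globally. An example shows that some condition of this kind is needed.
\end{abstract}
\pacs{04.20.Cv, 04.40.Nr, 04.20.Ex}

\section{Introduction}
\label{sec:intro}
A global model for an isolated body in equilibrium consists of an
interior region, which contains the matter, and a stationary and
asymptotically flat exterior region. The two are joined along the
timelike hypersurface $\Sigma$ swept by the surface of the body.
Once the interior is given, the matching conditions supply Cauchy data on
$\Sigma$ for the exterior Einstein-Maxwell equations. These data
overdetermine the problem, so an exterior need not exist (see
\cite{MMV}). The question studied here is whether there can be more
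than one.

Mars and Senovilla \cite{MS} answered it for axially symmetric vacuum
exteriors, and Vera extended their result to convective \cite{conv} and
to charged bodies \cite{Vera}. The theorem in \cite{Vera} compares
exteriors which are simply connected, axially symmetric, free of
ergoregions, covered by Weyl coordinates and of positive mass. Whether
the last condition can be removed was left open there. All these works
also prescribe the constants $a,b$ in the identification
\begin{equation}
\label{eq:ab}
\partial_t=a(\partial_T+b\,\partial_\Phi)\quad\mbox{on }\Sigma
\end{equation}
of the asymptotic time translation with a Killing vector of the interior.
These constants control the redshift and the angular velocity of the
surface as seen from infinity. It was argued in \cite{MS} that different
values could give different exteriors for the same interior.

Without axial symmetry the known results are local. Following the
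Riemannian theorems of Anderson and Herzlich \cite{AH} and Biquard
\cite{Biquard}, Chru\'sciel and Delay \cite{CD} proved that two vacuum
metrics with the same timelike Killing vector and the same Cauchy data
agree near $\Sigma$. They also extended time-independent Killing data to
a neighbourhood of $\Sigma$. Analyticity alone does not carry this
agreement out to infinity. When the isometry is continued along a path in
one exterior, the image path may run into the boundary of the other.

The present work proves the following, for any value of the mass and with
no assumption of axial symmetry.
\begin{itemize}
\item For a single body, the interior determines the field near $\Sigma$,
the field near infinity, and the identification. In particular, at most
one pair $(a,b)$ in (\ref{eq:ab}) admits an exterior. Toroidal bodies
are allowed, and so are ergoregions in which some other Killing vector
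is timelike.
\item If one non-flat exterior of that body has global Weyl coordinates,
or if all its local symmetries are global, then it is the only exterior.
Without such a condition this is false, even for static, axially
symmetric vacuum exteriors of positive mass.
\item If the identification is prescribed, the field near infinity is
unique for any number of bodies, any topology, and any ergoregions that
do not screen the bodies from infinity.
\end{itemize}
The precise hypotheses are given in Section \ref{sec:bc}.

There are two new steps in the proof. The first extends symmetries of the
Cauchy data which may depend on time, and this allows exteriors with
unrelated Killing vectors to be compared. The second replaces analytic
continuation by a conservation law, which measures how much more often a
given local geometry occurs in one exterior than in the other.

Section \ref{sec:ext} describes the exteriors and their symmetries, and
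Section \ref{sec:bc} the data on $\Sigma$. Uniqueness near $\Sigma$ is
proven in Section \ref{sec:local}. The conservation law is derived in
Section \ref{sec:count} and applied in Sections \ref{sec:fixing} and
\ref{sec:global}. The theorem is stated in the conclusions.
\ref{app:example} contains the counterexample, and \ref{app:weyl}
treats the setting of \cite{Vera} with the finite differentiability
assumed there. We take $G=c=1$.

\section{The exterior problem}
\label{sec:ext}
By an \emph{exterior} we mean a connected, oriented and time-oriented
spacetime $(W,g)$ with non-empty timelike boundary $\Sigma$, together
with a 2-form $F$. The pair $(g,F)$ is smooth up to $\Sigma$, solves the
source-free Einstein-Maxwell equations, and satisfies:
\begin{enumerate}
\item[(E1)] $W=\R\times S$ and $\xi=\partial_t$ preserves $g$ and $F$.
The manifold $S$ is the union of a compact set and an end
$\{x\in\R^3: r=|x|\geq R_0\}$.
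\item[(E2)] On the end, $\xi$ is future directed and, for some
$0<\alpha<1$, the derivatives of order $k\leq2$ of
$g_{\mu\nu}-\mathrm{diag}(-1,1,1,1)$ are $O(r^{-k-\alpha})$.
\end{enumerate}
A \emph{symmetry} is a vector field on $W$ which preserves $g$ and $F$
and is tangent to $\Sigma$. The symmetries form a Lie algebra $\alg$.
We call $W$ \emph{locally stationary} if at each point, including those
of $\Sigma$, some symmetry is timelike. This holds when $\xi$ is timelike
everywhere. It also holds for axially symmetric exteriors with
ergoregions, provided the orbits of the two-parameter group are timelike.

The following known facts will be used.
\begin{enumerate}
\item[(F1)] Around a point of $W\setminus\Sigma$ at which a symmetry is
timelike, $(g,F)$ is real analytic in suitable coordinates
\cite{MzH,Tod}. Isometries and Killing vectors of analytic metrics are
analytic, so these coordinates form an analytic atlas.
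\item[(F2)] In an analytic spacetime, a germ of Killing vector can be
continued along every path, and the result depends only on the homotopy
class of the path \cite{Nomizu,Chr}. The same homotopy invariance holds
for a germ of isometry, provided it can be continued along every path
\cite[Ch.~VI]{KN}.
\item[(F3)] Consider two analytic spacetimes, each with a finite list of
analytic tensor fields and an orthonormal frame at one point. There is a
local isometry relating the frames and the lists if and only if the
curvature, the listed tensors and all their covariant derivatives have
the same components in the two frames \cite[Ch.~VI]{KN}.
\item[(F4)] For each Killing vector $Z$ there is a constant antisymmetric
matrix $\lambda_{\mu\nu}$ such that, on the end and at $t=0$,
\begin{equation}
\label{eq:asym}
Z^\mu=\lambda^\mu{}_jx^j+O(r^{1-\alpha}),\qquad
\nabla_\nu Z^\mu=\lambda^\mu{}_\nu+O(r^{-\alpha}).
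\end{equation}
If $\lambda=0$, then $Z$ has a constant limit at infinity. If this limit
is zero, then $Z=0$ \cite[Sec.~2]{BC}.
\end{enumerate}

We need the structure of $\alg$, with no assumption on the mass.
Suppose first that $Z\in\alg$ commutes with $\xi$. It projects to a
vector field $\bar Z$ on $S$, which is complete because it is tangent to
$\partial S$ and grows at most linearly. The flow of $\bar Z$ preserves
the compact set $\partial S\cup\{g(\xi,\xi)\geq-1/2\}$. Outside that set
it preserves the Riemannian metric $q=g-\xi\otimes\xi/g(\xi,\xi)$. Hence
it preserves the $q$-distance $\varrho$ to the set, and all its orbits
are bounded. If $Z$ has a limit at infinity, that limit is therefore a
multiple of $\partial_t$, since a non-zero spatial part would produce an
unbounded orbit.

Now let $Z\in\alg$ be arbitrary. By (\ref{eq:asym}), the symmetry
$Y=[\xi,Z]=\nabla_\xi Z-\nabla_Z\xi$ tends to the spatial vector
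$\lambda^\mu{}_0$. As $Y$ is bounded, its own matrix vanishes, so
$[\xi,Y]$ tends to zero and vanishes by (F4). The previous paragraph then
gives $\lambda^\mu{}_0=0$, and hence $Y=0$. Thus every symmetry commutes
with $\xi$. If $\lambda=0$, it also follows that $Z$ is a constant
multiple of $\xi$.

If $\lambda\neq0$, we may assume that it generates rotations about the
$x^3$-axis, and $g(Z,Z)$ is unbounded. For large $c$, let $p$ be a
minimum of $q(\bar Z,\bar Z)$ on the plane $x^3=c$. With $D$ the
connection of $q$, the vector
\[
D_{\bar Z}\bar Z=-{\textstyle\frac12}\,\mathrm{grad}\,q(\bar Z,\bar Z)
\]
is, at $p$, normal to the plane and orthogonal to $\bar Z$. If it were
non-zero, $\bar Z(p)$ would be a non-zero vector tangent to the plane.
Then $D_{\bar Z}\bar Z=(\lambda+O(c^{-\alpha}))\bar Z$ would be almost
tangent to the plane, a contradiction. So the orbit of $p$ is a complete
geodesic. It lies in a level set of $\varrho$, which is bounded and, for
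large $c$, contained in the region where $r^2$ is strictly convex.
This forces $\bar Z(p)=0$.

Consequently $\eta=Z-a\xi$ vanishes at the points above $p$, for some
constant $a$. There $\nabla_\xi\eta=\nabla_\eta\xi=0$, so $\nabla\eta$
generates a rotation of $\xi^\perp$. After one period of this rotation
the flow of $\eta$ fixes a point and its tangent space, and is therefore
the identity. We have shown:
\begin{proposition}
\label{res:sym}
Every symmetry $Z$ of an exterior commutes with $\xi$ and has the form
$Z=a\xi+\eta$ with $a$ constant. Either $\eta=0$, or $\eta$ has a
periodic flow and $g(Z,Z)$ is unbounded.\fin
\end{proposition}

\section{The matching conditions: Cauchy data on $\Sigma$}
\label{sec:bc}
Let an oriented and time-oriented interior with timelike boundary
$\Sigma$ be given. An exterior is \emph{matched} to it when its boundary
is identified with $\Sigma$, compatibly with the orientations, so that
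the two fundamental forms $h,\Pi$ and the electromagnetic field are
continuous (see \cite{Vera}). The interior thus fixes the Cauchy data
\begin{equation}
\label{eq:data}
(h,\ \Pi,\ \iota^*F,\ \iota^*{*F}),
\end{equation}
where $\iota$ is the inclusion of $\Sigma$ and $*$ is the Hodge dual.
Nothing else about the interior will be used.

Let $\als$ be the Lie algebra of vector fields on $\Sigma$ that preserve
(\ref{eq:data}). Its elements are Killing vectors of $h$, so it has
finite dimension. Near $\Sigma$ we use the Gaussian form
$g=\d\ell^2+h_\ell$, with $\ell\geq0$. By (E1) this is valid on a collar
of uniform width. Elements of $\als$ are extended to the collar so as to
be independent of $\ell$, and every symmetry has this form there.

In this gauge the tangential Einstein equations can be solved for
$\partial_\ell^2h_\ell$. The Maxwell equations can be solved for the
$\ell$-derivatives of the tangential parts of $F$ and $*F$, which
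together determine $F$. By induction, the data (\ref{eq:data}) fix all
derivatives of $(g,F)$ at $\ell=0$.

From now on $(W_i,g_i,F_i)$, $i=1,2$, are two exteriors matched to the
same interior, with time translations $\xi_i$. Their collars are
identified through the Gaussian form. We consider two situations.
\begin{enumerate}
\item[(A)] \emph{One body, identification not prescribed.} The boundary
$\Sigma$ is connected, the maps $\pi_1(\Sigma)\to\pi_1(W_i)$ are onto,
and both exteriors are locally stationary. No relation between $\xi_1$
and $\xi_2$ is assumed.
\item[(B)] \emph{Any number of bodies, identification prescribed.} On
$\Sigma$ we have $\xi_1=\xi_2$. Some point of $\Sigma$ can be joined to
the end, in each $W_i$, by a curve along which $\xi_i$ is timelike.
\end{enumerate}
The topological condition in (A) is the one used in \cite{AH}. It holds
for simply connected exteriors, and for the outside of an unknotted solid
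torus. Smooth exteriors of the type studied in \cite{MS,conv,Vera} fall
under (A), whatever the values of $a,b$.

Three questions have to be answered:
\begin{enumerate}
\item[(a)] Do the two exteriors agree near $\Sigma$?
\item[(b)] Do they agree near infinity, and is $\xi_1=\xi_2$ on $\Sigma$
in case (A)?
\item[(c)] Do they agree everywhere?
\end{enumerate}

\section{Uniqueness near $\Sigma$}
\label{sec:local}
We couple wave equations for the curvature to transport equations for a
frame, and apply a Carleman estimate. This method is well established
\cite{Biquard,Alexakis,IK}, also in the presence of a Maxwell field
\cite{WY,Giorgi}. What we add is the use of $\dim\als<\infty$ to remove
time derivatives.

Let $W$ be an exterior and let $T\in\alg$ be timelike at $p\in\Sigma$.
Near $p$, choose coordinates $y^0,y^1,y^2$ on $\Sigma$, centred at $p$,
with $T=\partial_0$. Choose also a $T$-invariant orthonormal frame
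$e_0,e_1,e_2$ of $h$. Put $e_3=\partial_\ell$ and transport the frame
parallelly along $e_3$. Writing $\nabla_{e_a}e_b=\Gamma_{ab}{}^ce_c$ and
$R(e_d,e_a)e_b=R_{dab}{}^ce_c$, we have
\begin{equation}
\label{eq:transport}
\partial_\ell e_a^\mu=-\Gamma_{a3}{}^be_b^\mu,\qquad
\partial_\ell\Gamma_{ab}{}^c=R_{3ab}{}^c-\Gamma_{a3}{}^d\Gamma_{db}{}^c.
\end{equation}
The field equations and the Bianchi identities give
\begin{eqnarray*}
&&\Box F=R\cdot F,\qquad \Box\nabla F=R\cdot\nabla F+\nabla R\cdot F,\\
&&\Box R=R\cdot R+\nabla F\cdot\nabla F+F\cdot\nabla\nabla F,
\end{eqnarray*}
where a dot denotes a sum of contractions. Let $w$ collect the frame
components of $R$, $F$ and $\nabla F$. Let $v$ collect $e_a^\mu$,
$\Gamma_{ab}{}^c$ and their first partial derivatives. The wave
equations, together with (\ref{eq:transport}) and its first derivatives,
take the form
\begin{equation}
\label{eq:system}
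g^{\mu\nu}\partial_\mu\partial_\nu w=\mathcal{A}(w,\partial w,v),\qquad
\partial_\ell v=\mathcal{B}(w,\partial w,v).
\end{equation}
Here $\mathcal{A},\mathcal{B}$ are universal polynomials, and
$g^{\mu\nu}$ is quadratic in $v$.

On the slice $y^0=0$, with coordinates $(\ell,y^1,y^2)$, the operator
$L=g^{jk}\partial_j\partial_k$ is elliptic, because non-zero covectors
annihilating $T$ are spacelike. We claim that smooth vector-valued
functions $U,V$ on this slice vanish near $p$ if they vanish to infinite
order at $\ell=0$ and satisfy
\begin{equation}
\label{eq:ineq}
|LU|+|\partial_\ell V|\leq C\,(|U|+|\partial U|+|V|).
\end{equation}

To prove the claim, extend $U,V$ by zero and $L$ smoothly to $\ell<0$.
Put $\psi=-\ell-(y^1)^2-(y^2)^2$ and $\varphi=e^{\kappa\psi}$, and let
$\|f\|_\tau$ be the $L^2$ norm of $e^{\tau\varphi}f$. Fix $\kappa$ large
and a small ball about $p$. For $f$ supported in the ball and all large
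$\tau$,
\begin{equation}
\label{eq:carleman}
\tau^3\|f\|_\tau^2+\tau\|\partial f\|_\tau^2\leq C\|Lf\|_\tau^2,\qquad
\tau^2\|f\|_\tau^2\leq C\|\partial_\ell f\|_\tau^2 .
\end{equation}
The first inequality is the Carleman estimate for real second order
elliptic operators \cite[Ch.~VIII]{Hor}. The second follows from
$\int e^{2\tau\varphi}f\partial_\ell f=
-\tau\int e^{2\tau\varphi}f^2\partial_\ell\varphi$ and
$\partial_\ell\varphi<0$.

Apply them to $\zeta U$ and $\zeta V$ respectively, where $\zeta$ is a
cut-off equal to one near $p$, and add. For large $\tau$ the terms coming
from the right of (\ref{eq:ineq}) are absorbed on the left. The remaining
terms contain derivatives of $\zeta$ and are supported in $\ell\geq0$, so
on their support $\psi\leq-c$ for some $c>0$. Hence
$\|\zeta U\|_\tau+\|\zeta V\|_\tau\leq C\exp(\tau e^{-\kappa c})$.
Letting $\tau\to\infty$ gives $\zeta U=\zeta V=0$ where $\psi>-c$, which
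proves the claim.

We first use the claim to extend symmetries. Let $Z\in\als$, which need
not commute with $T$. The pull-backs of $(g,F)$ by its local flow are
solutions in Gaussian form with the same Cauchy data. Compute $(w,v)$ for
each of them, with fixed coordinates and a fixed frame on $\Sigma$, and
let $(w_Z,v_Z)$ be the derivative with respect to the flow parameter at
zero. This pair solves the linearisation of (\ref{eq:system}). By Section
\ref{sec:bc} it vanishes to infinite order at $\ell=0$.

The pair $(w_Z,v_Z)$ is obtained from $(\lie_Zg,\lie_ZF)$ by a linear
operation which commutes with $\partial_0$. Since
$\lie_T\lie_Zg=\lie_{[T,Z]}g$, and likewise for $F$,
\[
\partial_0w_Z=w_{[T,Z]},\qquad \partial_0v_Z=v_{[T,Z]}.
\]
Take a basis $Z_1,\ldots,Z_n$ of $\als$ and put
$U=(w_{Z_1},\ldots,w_{Z_n})$ and $V=(v_{Z_1},\ldots,v_{Z_n})$. As
$[T,\als]\subset\als$, there is a constant matrix $N$ such that
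\begin{equation}
\label{eq:time}
\partial_0U=NU,\qquad\partial_0V=NV.
\end{equation}
In the linearised system we may thus replace $\partial_0U$,
$\partial_0\partial_jU$ and $\partial_0^2U$ by $NU$, $N\partial_jU$ and
$N^2U$. This gives (\ref{eq:ineq}). So $U$ and $V$ vanish near $p$ on the
slice, and by (\ref{eq:time}) also off it. In particular the variations
of $e_a^\mu$ and $F_{ab}$ vanish, which means that $\lie_Zg=\lie_ZF=0$
near $p$ for all $Z\in\als$.

Now suppose that each of $W_1,W_2$ has a symmetry timelike at $p$, and
let $T$ be that of $W_1$. By what has just been shown, $T$ also preserves
$(g_2,F_2)$ near $p$. Both solutions $(w_i,v_i)$ of (\ref{eq:system}) are
then independent of $y^0$. Their differences $U=w_1-w_2$ and $V=v_1-v_2$
satisfy (\ref{eq:ineq}) and vanish to infinite order at $\ell=0$. Hence
the two solutions agree near $p$.

In case (A) all this applies at every point of $\Sigma$. The set on which
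the whole of $\als$ preserves $(g_i,F_i)$ is invariant under $\xi_i$, so
it contains a collar of uniform width. Every loop in $W_i$ is homotopic
to one in the collar. By (F1) and (F2), each $Z\in\als$ therefore extends
to a symmetry of $W_i$. The set where the two solutions agree is then
invariant under $\xi_1$, and also contains a uniform collar. This answers
question (a):
\begin{proposition}
\label{res:local}
The two solutions agree, in Gaussian form, near every point of $\Sigma$
at which each has a timelike symmetry. In case (A) they agree on a collar
of uniform width, and restriction to $\Sigma$ identifies both symmetry
algebras with $\als$.\fin
\end{proposition}

\section{Comparing the two exteriors}
\label{sec:count}
The number of times an immersed disc covers a point of the plane is the
winding number of its boundary. Two discs with the same boundary
therefore cover each point equally often. We look for an analogous
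statement, although here there is no ambient space in which both
exteriors lie. Its role will be played by classes of frames, as in
Cartan's equivalence method.

In case (A), put $\ala=\als$ and $O_i=W_i$. In case (B), write $\xi$ for
both time translations, and put $\ala=\R\xi$ and
$O_i=\{g_i(\xi,\xi)<-\delta\}$. Here $0<\delta<1/2$ is so small that the
curves in (B) lie in $O_i$. We enlarge $R_0$ so that
$g_i(\xi_i,\xi_i)<-1/2$ on the ends. In both cases $\ala$ acts by
symmetries on both exteriors and commutes with $\xi_1,\xi_2\in\ala$. At
each point of $O_i$ some element of $\ala$ is timelike, so
$O_i\setminus\Sigma$ is analytic.

For small $\epsilon$, the two sets $O_i\cap\{\ell<3\epsilon\}$ coincide
and carry the same $g$, $F$ and $\ala$. We call this common set
$\mathcal{C}$. In case (A) this is Proposition \ref{res:local}. In case
(B), apply that proposition on $\Sigma\cap\{h(\xi,\xi)\leq-\delta/2\}$,
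which is compact modulo time translations. Over the rest of $\Sigma$, a
thin collar meets neither $O_i$.

Some point of $\mathcal{C}\setminus\Sigma$ is joined to the end within
each $O_i\setminus\Sigma$. By analyticity, either both ends are flat or
neither is. \emph{In this section we assume that neither is.}

Let $P_i$ be the bundle of oriented and time-oriented orthonormal frames
over $O_i\setminus\Sigma$, and let $P$ be the disjoint union of $P_1$ and
$P_2$. Let $P_i'\subset P_i$ be obtained by removing the frames over
$\{\ell<\epsilon\}$. The manifold $P$ is parallelised by the four
standard horizontal vector fields and the six generators of the Lorentz
group. A linear combination $X$ of these with constant coefficients will
be called a \emph{standard field}.

Standard fields preserve the volume element $\d\mu$ defined by the
parallelism, because their brackets with the ten fields have zero trace.
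Indeed, bracketing with a horizontal field exchanges horizontal and
vertical fields, and a Lorentz generator acts on the ten fields by a
traceless matrix.

Two frames in $P$ are \emph{equivalent}, $u\sim u'$, if there is a local
isometry taking $u$ to $u'$ and preserving $F$ and each element of
$\ala$. This relation has the following properties.
\begin{itemize}
\item It is closed, by (F3).
\item If two equivalent frames are moved by the same standard field,
which may depend on the flow parameter, they remain equivalent while both
stay in $P$. The set of parameters for which they are equivalent is
indeed both open and closed.
\item The time translations of $W_i$ take each frame to an equivalent one.
\item The two copies of a frame over $\mathcal{C}$ are equivalent.
\end{itemize}
For compact $K\subset P$, let $\widehat K$ be the closed set of all
frames equivalent to some frame in $K$.

We first show that $\widehat K\cap P_i'$ is compact modulo time
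translations. Let $u_n'\in P_i'$ be based at $t=0$, with
$u_n'\sim u_n\to u\in K$. The components of each element of $\ala$ in the
frames $u_n'$ converge. Suppose that a subsequence of the base points
converges in $W_i$. The limit lies in $O_i$, since in case (B) the value
of $g(\xi,\xi)$ there is its value at $u$. Some element of $\ala$ is
timelike at the limit and has bounded components in the frames $u_n'$.
Hence a subsequence of these frames converges.

Otherwise the base points tend to infinity. The components of $\xi_i$ in
$u_n'$ are bounded, so the frames $u_n'$ are bounded in the chart of
(E2). For every small standard field $X$, the frames $\exp(X)u_n'$ are
also bounded and tend to infinity, so their curvature components tend to
zero. They are equivalent to $\exp(X)u_n$, which tend to $\exp(X)u$.
Thus the curvature vanishes on a neighbourhood of $u$. It then vanishes
near $u_n'$ for large $n$, and the end is flat, contrary to our
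assumption.

It follows that
\begin{equation}
\label{eq:far}
\parbox{0.7\textwidth}{for each $R\geq R_0$ there is $R'\geq R$ such that
any frame in $P_1'\cup P_2'$ equivalent to a frame over $\{r>R'\}$ lies
over $\{r>R\}$.}
\end{equation}
If not, there would be frames tending to infinity and equivalent to
frames $u_n\in P_j'$ over a compact part of $S_j$. Apply time
translations, and the same Lorentz transformation to both members of each
pair. We can then assume that $u_n$ converges. The limit is in $P$, since
in case (B) it has $g(\xi,\xi)\leq-1/2$. This contradicts the compactness
just proven.

Next we need time functions that agree near $\Sigma$. By Proposition
\ref{res:sym}, $\xi_2=a\xi_1+\eta$ on $W_1$, with $\eta$ zero or
periodic. Here $a\neq0$, because the orbits of $\xi_2$ on $\Sigma$ are
not closed. Let $\theta_1$ be the average of the time coordinate of $W_1$
over the flow of $\eta$. Then $\xi_1(\theta_1)=1$ and
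$\xi_2(\theta_1)=a$. On $W_2$, interpolate between $\theta_1$ and $at$
with a cut-off depending only on $\ell$. This gives a function $\theta_2$
with $\xi_2(\theta_2)=a$, and with $\theta_2=\theta_1$ for
$\ell\leq2\epsilon$.

Let $\chi=\chi(\ell)$ be smooth, zero for $\ell\leq\epsilon$, positive
for $\ell>\epsilon$ and equal to one for $\ell\geq2\epsilon$. Extend it
by one to the rest of each $W_i$. Let $\beta\geq0$ be a smooth function
on $\R$ with compact support and unit integral. For compact $K\subset P$
define
\begin{equation}
\label{eq:m}
m_i(K)=\int_{\widehat K\cap P_i}\chi\,\beta(\theta_i)\,\d\mu,\qquad
\Delta(K)=m_1(K)-m_2(K).
\end{equation}
On $\widehat K$ the integrands have compact support, so $m_i(K)$ is
finite.

Suppose that the flow of a standard field $X$ is defined on $K$ for
$0\leq s\leq1$, and put $K_s=\exp(sX)K$. A frame belongs to
$\widehat K_s$ if and only if its image under $\exp(s'X)$ belongs to
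$\widehat K_{s+s'}$, whenever that image is defined. The supports of the
integrands lie in one compact subset of $P$ for all $s$, and near it the
flow is defined for small $s'$. Changing variables by this flow, which
preserves $\d\mu$, we find
\begin{equation}
\label{eq:flux}
\fl\frac{\d}{\d s}m_i(K_s)=
\int_{\widehat K_s\cap P_i}X(\chi)\,\beta(\theta_i)\,\d\mu
+\int_{\widehat K_s\cap P_i}\chi\,X(\theta_i)\,\beta'(\theta_i)\,\d\mu .
\end{equation}
In the second integral, the domain, the measure and the function
$\chi X(\theta_i)$ are invariant under time translations. Along their
orbits $\theta_i$ changes at a constant non-zero rate, so the integral
vanishes because $\int\beta'=0$. The first integrand is supported over
$\mathcal{C}\cap\{\ell\leq2\epsilon\}$. There the domains, measures and
integrands are the same for $i=1$ and $i=2$. Subtracting, we obtain:
\begin{proposition}
\label{res:count}
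Assume (A) or (B), and that the ends are not flat. For compact
$K\subset P$, the sets $\widehat K\cap P_i'$ are compact modulo time
translations, and (\ref{eq:far}) holds. The number $\Delta(K)$ does not
change when $K$ is moved by the flow of a standard field.\fin
\end{proposition}

\section{Fixing the asymptotic field and the identification}
\label{sec:fixing}
We now turn to question (b), and begin with flat ends. There $F=0$, and
$\xi_i$ is parallel, since $\nabla\xi_i$ is parallel and decays. On each
end take the parallel coframe which tends to $\d x^\mu$. Its primitives
are inertial coordinates on a neighbourhood of infinity, and they give an
isometry between two such neighbourhoods taking $\xi_1$ to $\xi_2$. In
case (A), analyticity shows that $\xi_2$ is a future directed unit vector
throughout $W_2$, and hence throughout $W_1$. Proposition \ref{res:sym}
then gives $\xi_2=\xi_1$.

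Assume from now on that the ends are not flat. Let $u\in P_1$ be a frame
at which $\chi>0$, and suppose that it has no equivalent in $P_2'$. By
the compactness in Proposition \ref{res:count}, nearby frames have none
either. Every small compact neighbourhood $K$ of $u$ therefore has
$m_2(K)=0<m_1(K)$, so that $\Delta(K)>0$. With the roles of the exteriors
exchanged we get $\Delta(K)<0$.

Take any frames $u_1,u_2$ over the ends of $W_1,W_2$. Finitely many flows
of standard fields lead from $u_1$ to a frame over $\mathcal{C}$, and
from its copy in $P_2$ to $u_2$. They carry a small compact neighbourhood
of $u_1$ to one of $u_2$ without changing $\Delta$. Since $\Delta$ cannot
have both signs, either $u_1$ has an equivalent in $P_2'$ or $u_2$ has
one in $P_1'$. This holds for every such pair. Exchanging the labels if
necessary, we conclude that \emph{every frame over the end of $W_1$ has
an equivalent in $P_2'$}.

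Apply (\ref{eq:far}) three times, starting from $R_0$, to obtain
$R_0\leq R_1\leq R_2\leq R_3$. Choose $u\in P_1$ over $\{r>R_3\}$ and an
equivalent $u'\in P_2'$, which then lies over $\{r>R_2\}$. We claim that
the germ of isometry taking $u$ to $u'$ can be continued along every path
in $\{r>R_1\}\subset W_1$.

Lift the path to a curve of frames $u(s)$ starting at $u$. Its velocity
is a standard field $X(s)$. Let $u'(s)$ be the integral curve of $X(s)$
starting at $u'$. While it exists it is equivalent to $u(s)$. By
(\ref{eq:far}) it cannot reach $r=R_0$, and by Proposition
\ref{res:count} it stays in a set which is compact modulo time
translations. It therefore exists for all $s$, which proves the claim.

The region $\{r>R_1\}$ is simply connected. By (F2) we obtain on it a
local isometry $f$ into the end of $W_2$, preserving $F$ and each element
of $\ala$. The inverse germ extends in the same way to a map $f'$ on
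$\{r>R_1\}\subset W_2$. The compositions $f'\circ f$ and $f\circ f'$ are
defined on the connected regions $\{r>R_2\}$. Each fixes a frame, so both
are the identity. Thus $f$ maps $\{r>R_2\}$ isometrically onto an open
set containing $\{r>R_3\}\subset W_2$.

In case (A), $f$ takes $\xi_1$ to the symmetry of $W_2$ which equals
$\xi_1$ on $\Sigma$. That symmetry is therefore future directed near
infinity, and its norm tends to $-1$. By Proposition \ref{res:sym} it is
$\xi_2$. So in both cases $\xi_1=\xi_2$, and the constant $a$ used to
define $\theta_2$ equals one.

Integrating along the time translations in (\ref{eq:m}), we now see that
$m_i(K)$ is the integral of $\chi$ over $(\widehat K\cap P_i)/\R$,
whatever the choice of $\theta_i$. If $K$ is far enough out, then by
(\ref{eq:far}) the map $f$ takes $\widehat K\cap P_1'$ onto
$\widehat K\cap P_2'$, so $\Delta(K)=0$. In case (A) a small
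neighbourhood of any frame can be moved that far out, and so it has
$\Delta=0$ too. The sign argument above then shows that every frame with
$\chi>0$ has an equivalent in the set $P_j'$ of the other exterior. By
compactness this extends to the closure of $\{\chi>0\}$. To summarise:
\begin{proposition}
\label{res:far}
In cases (A) and (B) there is an isometry between neighbourhoods of
infinity in $W_1$ and $W_2$ which preserves the orientations and takes
$(F_1,\xi_1)$ to $(F_2,\xi_2)$. In case (A) we have $\xi_1=\xi_2$ on
$\Sigma$ and, if the exteriors are not flat, every frame in $P_2'$ has an
equivalent in $P_1'$, and conversely.\fin
\end{proposition}

\section{Uniqueness of the whole exterior}
\label{sec:global}
The answer to question (c) is negative in general, see
\ref{app:example}. We show that it is positive in case (A), for non-flat
exteriors, if $W_1$ satisfies one of the following conditions. Nothing
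further is required of $W_2$.
\begin{enumerate}
\item[(G1)] Every isometry between connected open subsets of
$W_1\setminus\Sigma$ which preserves $F$, the orientations and each
element of $\alg$ extends to an isometry of $W_1$. This holds, for
instance, when the time translations are the only local isometries.
\item[(G2)] $W_1$ has an axial symmetry $\eta\in\alg$ and global Weyl
coordinates. That is, the complement of the axis is covered by a single
chart $(t,\phi,\rho,z)$, with $\phi$ periodic, in which
$\xi=\partial_t$, $\eta=\partial_\phi$ and
\[
g=G_{tt}\d t^2+2G_{t\phi}\d t\,\d\phi+G_{\phi\phi}\d\phi^2
+e^{2\nu}(\d\rho^2+\d z^2),
\]
with $\det G=-\rho^2$.
\end{enumerate}

Assume (G1), and call a local isometry \emph{admissible} if it preserves
the structures listed there. By Propositions \ref{res:local} and
\ref{res:far}, each point of $W_2\setminus\Sigma$ has a neighbourhood
with an admissible isometry into $W_1\setminus\Sigma$. Two such germs at
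the same point differ by a global isometry of $W_1$. Given a path, cover
it by finitely many of these neighbourhoods, and correct the maps one
after another by global isometries. This continues the identity map of
$\mathcal{C}$ along the path. Every loop is homotopic to one in
$\mathcal{C}$, so by (F2) we get an admissible local isometry
$f:W_2\to W_1$ which is the identity on $\mathcal{C}$.

Global isometries of $W_1$ preserve the set $\{\ell<\epsilon\}$. By the
last statement of Proposition \ref{res:far}, $f$ therefore maps the
complement of that set in $W_2$ into its complement in $W_1$. The induced
map $S_2\to S_1$ is a local diffeomorphism, and it is proper by
(\ref{eq:far}). Hence it is a covering. Points with $\ell<\epsilon$ have
exactly one preimage, so it is a diffeomorphism. As $f$ commutes with the
time translations, it is a diffeomorphism too.

Assume now (G2). Regarding $\xi$ and $\eta$ as 1-forms, we have
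$\xi\wedge\eta=-\rho^2\d t\wedge\d\phi$, and hence
\begin{equation}
\label{eq:z}
\d z=\pm{\textstyle\frac12}*\d(\xi\wedge\eta).
\end{equation}
This shows that $z$ is analytic across the axis. By Proposition
\ref{res:local} the right hand side is also defined on $W_2$. There it is
closed and annihilates $\xi$, by analyticity. It is exact because it is
exact on $\mathcal{C}$. So $z$ extends from $\mathcal{C}$ to a
time-independent function on $W_2$, analytic off $\Sigma$.

We may therefore require local isometries to preserve $z$ as well, in the
definitions of both ``equivalent'' and ``admissible''. The four
properties of $\sim$ listed in Section \ref{sec:count} still hold, and
the proofs of Propositions \ref{res:count} and \ref{res:far} are
unchanged.

An admissible local isometry of $W_1$ now preserves $\rho$, $z$,
$\partial_t$ and $\partial_\phi$. So it shifts $t$ and $\phi$ by
functions of $(\rho,z)$. These functions are constant, because the
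surfaces orthogonal to the orbits are mapped to one another. The isometry
thus extends to $W_1$, and the argument given for (G1) applies. We have
proven:
\begin{proposition}
\label{res:global}
In case (A), if $W_1$ is not flat and satisfies (G1) or (G2), there is an
isometry $W_2\to W_1$ which takes $F_2$ to $F_1$ and is the identity on
$\Sigma$.\fin
\end{proposition}

\section{Conclusions}
Propositions \ref{res:local}, \ref{res:far} and \ref{res:global},
together with \ref{app:example}, give the final result.
\begin{theorem}
Let an interior region be matched across $\Sigma$ to two stationary and
asymptotically flat electrovacuum exteriors, as defined in Section
\ref{sec:ext}.
\begin{enumerate}
\item[(i)] In each of the cases (A) and (B) of Section \ref{sec:bc}, the
two Einstein-Maxwell fields are isometric near infinity.
\item[(ii)] In case (A) they are also isometric near $\Sigma$, and their
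asymptotic time translations coincide on $\Sigma$. Every Killing vector
of the interior which is tangent to $\Sigma$ and preserves the
electromagnetic field extends to a symmetry of each exterior.
\item[(iii)] In case (A), if one exterior is not flat and satisfies (G1)
or (G2), the two Einstein-Maxwell fields are globally isometric, by a map
which is the identity on $\Sigma$.
\end{enumerate}
Statement (iii) becomes false if the requirement of (G1) or (G2) is
dropped.\fin
\end{theorem}

By (i), the interior fixes every quantity that is read off at infinity,
such as the mass, the charges, the angular momentum and the multipole
moments \cite{Simon}. Only the data (\ref{eq:data}) on the exterior side
have been used, so prescribed surface layers and currents can be
included.

For the models of \cite{MS,conv,Vera} the theorem has three consequences.
First, the constants $a,b$ in (\ref{eq:ab}) are not free: the interior
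determines the redshift and the angular velocity of its own surface.
Secondly, no condition on the mass is needed. The possibility of two
different exteriors with opposite masses, which the integral identities
of \cite{Vera} do not exclude, does not occur. Thirdly, the competing
exterior need not be assumed axially symmetric, free of ergoregions or
covered by Weyl coordinates, as long as (A) holds. The theorem assumes
smoothness up to $\Sigma$, but \ref{app:weyl} obtains the first two
consequences with the differentiability used in \cite{Vera}.

Some questions remain open. Existence has not been addressed. If there is
a region in which no symmetry is timelike, the argument needs the
identification to be prescribed, and says nothing about the field inside
that region. Finally, the interior in \ref{app:example} is not required
to satisfy any energy condition, and we do not know whether such a
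condition would make (G1) and (G2) unnecessary.

\appendix

\section{Two exteriors for one interior}
\label{app:example}
We use an example due to Milnor (see \cite{Poenaru}). There is an
immersed circle in the plane, whose only self-intersections are finitely
many transverse double points, which extends to two immersions $j_1,j_2$
of the closed disc not related by any diffeomorphism of the disc.
Immersed boundaries have been used for a different purpose in the study
of Bartnik's extension problem \cite{AJ}.

Consider the Schwarzschild spacetime with mass $M>0$, and its meridian
half-plane with polar coordinates $r>2M$, $0\leq\vartheta\leq\pi$. Fix
$R>2M$ and let $Q=\{r\geq R\}$. Place a small copy of the curve and of
the two discs in the sector $\{2M<r<R,\ 0<\vartheta<\pi/2\}$.

Let $p$ be a point of the curve at which $r$ is largest. By
transversality it is not a double point. Since $r\circ j_i$ has no
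interior maximum, both discs lie on the inner side of the curve near $p$.
Join a short arc about $p$ to $Q$ by a thin radial strip, and smooth the
corners. The abstract union $Q_i$ of $Q$, the strip and the $i$-th disc
is diffeomorphic to $Q$. Both $Q_i$ are immersed in the half-plane, with
the same inner boundary curve.

Rotating about the axis and multiplying by the time axis gives manifolds
$W_i$ with immersions $J_i$ into the Schwarzschild spacetime. With the
pulled-back metrics they are static, axially symmetric and simply
connected vacuum exteriors of mass $M$. They have the same boundary
$\Sigma\simeq\R\times S^2$, the same Cauchy data and the same time
translation on $\Sigma$. To obtain a common interior, extend the
immersion slightly beyond $\Sigma$. Then use an axially symmetric cut-off
to join the lapse and the spatial metric to those of a flat ball.

Suppose that $f:W_1\to W_2$ were an isometry. Local isometries of the
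region $r>2M$ of the Schwarzschild spacetime are global, so
$J_2\circ f=\sigma\circ J_1$ for one such isometry $\sigma$. The map
$\sigma$ preserves the image of $\Sigma$. The part of that image in $r<R$
is a union of parallels in the northern hemisphere. Hence the element of
$O(3)$ defined by $\sigma$ fixes the north pole, and $\sigma$ preserves
$r$ and $\vartheta$.

So $f$ induces a diffeomorphism $Q_1\to Q_2$ which commutes with the
immersions. It is the identity on the boundary curve, because that curve
has only finitely many double points. By uniqueness of lifts it is the
identity on $Q$ and on the strip. It thus restricts to a diffeomorphism
of the disc relating $j_1$ and $j_2$, a contradiction.

The two exteriors are therefore not isometric, and by Proposition
\ref{res:global} neither has global Weyl coordinates. In \cite{Vera} the
existence of such coordinates is referred to a separate work. The example
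shows that it has to be regarded as a hypothesis.

\section{Two exteriors in Weyl coordinates}
\label{app:weyl}
Let both exteriors be as in \cite{Vera}, of class $C^3$ and with global
Weyl coordinates, but with arbitrary masses and identifications. On
$\Sigma$ the axial Killing vectors agree, and $\xi_2=a(\xi_1+b\eta)$ with
$a>0$. In $W_1$ change coordinates by
\[
t=at',\qquad\phi=\phi'+abt',\qquad(\rho',z')=a(\rho,z),
\]
as is done for the interior in \cite{MS}. The metric keeps the form in
(G2). The vector $\partial_{t'}$ equals $\xi_2$ on $\Sigma$, so it is
timelike near $\Sigma$.

The two identifications are now the same, and the matching conditions of
\cite[Sec.~3 and App.~A]{Vera} apply. After a shift of $z$, both
exteriors occupy the same domain of the Weyl half-plane, namely the
outside of a common curve. On that curve they have the same metric
functions. Near a point of the curve off the axis, choose the additive
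constants in the electromagnetic and Ernst potentials so that they agree
at that point. The potentials then have the same Cauchy data on the
curve.

Their difference $U$, extended by zero across the curve, is locally in
$H^2$. By the Ernst equations it satisfies
$|\partial_\rho^2U+\partial_z^2U|\leq C(|U|+|\partial U|)$. The first
estimate in (\ref{eq:carleman}), which extends to $H^2$ by density, shows
as before that $U$ vanishes near the point. So $G$, $\nu$ and $F$ agree
on an open set. They are analytic on the common connected domain, and
hence agree everywhere. In particular the norm of $a(\xi_1+b\eta)$ tends
to $-1$ at infinity in $W_1$, which forces $b=0$ and $a=1$.

\end{document}
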